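\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vi}{vi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.\,}}

\title{The vertex index of non-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertex index of a convex body $K\subseteq\R^n$ with barycenter at the origin is
\[
 \vi(K)=\inf\Big\{\sum_i\|p_i\|_K:\ K\subseteq\conv\{p_i\}\Big\},
\]
where $\|\cdot\|_K$ is the Minkowski functional of $K$. Among centrally symmetric bodies, its largest value has order $n^{3/2}$. For general bodies, Brazitikos, Chasapis and Hioni proved that $\vi(K)\le Cn^2$ and asked whether this is sharp.

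We show that it is not: every convex body satisfies
\[
 \vi(K)\le Cn^{5/3}\log^{2/3}n.
\]
The symmetric bound does not extend either, as we construct bodies with $\vi(K)\ge n^{1.52}$.

If the center may be chosen freely, then the largest value of the index again has order exactly $n^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A polytope containing a convex body is economical if it has few vertices and these vertices are close to the body. The vertex index, introduced by Bezdek and Litvak \cite{BL07}, combines the two requirements in one affine invariant. For an origin-symmetric convex body $K\subseteq\R^n$, it is given by
\[
 \vi(K)=\inf\Big\{\sum_{i=1}^L\|p_i\|_K:\ L\in\mathbb N,\ K\subseteq\conv\{p_1,\dots,p_L\}\Big\},
\]
where $\|x\|_K=\inf\{t>0: x\in tK\}$. For smooth bodies it coincides with Bezdek's illumination parameter \cite{Bez92}, a quantitative version of the illumination number in the Boltyanski--Hadwiger conjecture. Throughout the paper, $C$ and $c$ denote positive absolute constants which may change from line to line.

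The extremal behavior of the index is well understood in the symmetric case. Bezdek and Litvak proved that the Euclidean ball satisfies
\begin{equation}\label{eq:ball}
 \vi(B_2^n)\ge\frac{n^{3/2}}{\sqrt{2\pi e}},
\end{equation}
and that $\vi(K)\le Cn^{3/2}\log(2n)$ for all symmetric $K$. Gluskin and Litvak \cite{GL08,GL12} found the minimum and removed the logarithm:
\begin{equation}\label{eq:symm}
 2n\le\vi(K)\le Cn^{3/2}.
\end{equation}

Without symmetry one has to choose a center. For an interior point $z$ of a convex body $K\subseteq\R^n$, let
\[
 \vi_z(K)=\inf\Big\{\sum_{i=1}^L\|p_i-z\|_{K-z}:\ L\in\mathbb N,\ K\subseteq\conv\{p_1,\dots,p_L\}\Big\}.
\]
Following Brazitikos, Chasapis and Hioni \cite{BCH17}, we put $\vi(K)=\vi_{g(K)}(K)$, where $g(K)$ is the barycenter. They showed that if $K$ is centered, that is, $g(K)=0$, then the convex hull $P$ of $Cn$ random points of $K$ satisfies $P\subseteq K\subseteq CnP$. This gives
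\begin{equation}\label{eq:BCH}
 \vi(K)\le Cn^2,
\end{equation}
and they asked whether \eqref{eq:BCH} is sharp \cite[Remark 4.3]{BCH17}. A fractional relaxation of the index was later studied by Huang and Slomka \cite{HS19}. For the index itself, we are not aware of any improvement of \eqref{eq:BCH}, or of any example exceeding the order $n^{3/2}$.

The upper bounds in \eqref{eq:symm} and \eqref{eq:BCH} both come from dilating an inscribed polytope and multiplying the number of its vertices by the dilation factor. Huang and Rudelson \cite{HR26} recently constructed centered bodies for which an inscribed polytope with polynomially many vertices has to be dilated by a factor of order $n/\log n$. Hence this method cannot give more than a logarithmic improvement of \eqref{eq:BCH}. Our first result shows that the answer to the question of \cite{BCH17} is nevertheless negative, by a power of $n$.

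\begin{theor}\label{thm:upper}
For every $n\ge2$ and every convex body $K\subseteq\R^n$,
\[
 \vi(K)\le Cn^{5/3}\log^{2/3}n.
\]
\end{theor}

The gain comes from using vertices at very different distances from the body. In particular, one vertex is allowed to account for a fixed proportion of the whole bound.

It is then natural to ask whether the symmetric estimate \eqref{eq:symm} holds for all convex bodies. This also fails by a power of $n$.

\begin{theor}\label{thm:lower}
For every sufficiently large $n$, there is a convex body $K\subseteq\R^n$ with
\[
 \vi(K)\ge n^{1.52}.
\]
\end{theor}

Thus neither of the previously known exponents, $3/2$ and $2$, is the right one. We do not determine the exact exponent, which lies between $1.52$ and $5/3$.

Our last result shows that the excess over $n^{3/2}$ in Theorem \ref{thm:lower} is due entirely to the choice of the barycenter. For the best center, we find the largest value of the index up to an absolute constant.

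\begin{theor}\label{thm:best}
Let $n\ge2$. Every convex body $K\subseteq\R^n$ has an interior point $z$ such that
\[
 \vi_z(K)\le320\,n^{3/2}.
\]
On the other hand, $\vi_z(B_2^n)\ge n^{3/2}/(4\sqrt{2\pi e})$ for every interior point $z$ of $B_2^n$.
\end{theor}

\section{Notation and standard tools}

We write $|x|$ for the Euclidean norm of a vector and $|S|$ for the cardinality of a finite set, and we put $[N]=\{1,\dots,N\}$. The support function of a convex body $K$ is $h_K$. The letter $G$ stands for a standard Gaussian vector.

\begin{defi}[Gaussian mean width]
For a compact set $X\subseteq\R^m$, let $w_G(X)=\Exp\sup_{x\in X}\ip{G}{x}$.
\end{defi}

This quantity is additive under Minkowski sums, and
\begin{equation}\label{eq:width}
 w_G(\conv\{x_1,\dots,x_N\})\le\sqrt{2\log N}\,\max_i|x_i|.
\end{equation}
Urysohn's inequality (see \cite{Sch14}) states that every compact convex set $X\subseteq\R^m$ satisfies
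\begin{equation}\label{eq:urysohn}
 \Vol(X)\le\Big(\frac{w_G(X)}{w_G(B_2^m)}\Big)^m\Vol(B_2^m).
\end{equation}

A convex body is isotropic if the uniform distribution on it has mean zero and identity covariance matrix. Every convex body has an isotropic affine image.

\begin{lemma}[Isotropic position]\label{lem:iso}
Let $K\subseteq\R^n$, $n\ge2$, be isotropic. Then
\begin{enumerate}
 \item $-K\subseteq nK$ and $K\subseteq(n+1)B_2^n$;
 \item if $\xi$ is a centered Gaussian vector with covariance at most $\sigma^2\Id$, then $\Exp\|\xi\|_K\le C\sigma\log n$.
\end{enumerate}
\end{lemma}

The first inclusion is the classical theorem of Minkowski and Radon, and the second is from \cite{KLS95}. Bizeul and Klartag \cite[Theorem 1.5]{BK25} proved that $\Exp\|G\|_K\le C\psi_n\sqrt{\log n}$, where $\psi_n$ is the Kannan--Lov\'asz--Simonovits constant, and $\psi_n\le C\sqrt{\log n}$ by \cite{Kla23}. Part (2) follows by Jensen's inequality, since $\sigma G$ is distributed as the sum of $\xi$ and an independent centered Gaussian vector.

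Both upper bounds start from the following representation.

\begin{lemma}[Volumetric spanner]\label{lem:spanner}
Let $K\subseteq\R^n$ be a convex body and let $N\ge2n+1$. There are $v_1,\dots,v_N\in K$, not necessarily distinct, such that every $x\in K$ can be written as
\[
 x=\sum_{i=1}^Na_iv_i\qquad\text{with}\qquad\sum_{i=1}^Na_i=1,\quad\sum_{i=1}^Na_i^2\le1.
\]
\end{lemma}

Such systems were introduced by Hazan, Karnin and Meka \cite{HKM13}. In the Appendix we prove this affine version by the exchange argument of Bhaskara, Mahabadi and Vakilian \cite{BMV23}.

We also use a form of Milman's $M^*$ estimate; see \cite{Ver15}. Its short proof is recalled in the Appendix as well.

\begin{lemma}[$M^*$ estimate]\label{lem:Mstar}
Let $X\subseteq\R^N$ be a compact set containing $0$, and let $G_1,\dots,G_m$ be independent standard Gaussian vectors. Then
\[
 \Exp\sup_{x\in X}\Big(|x|-2\max_{l\in[m]}|\ip{G_l}{x}|\Big)\le\frac{3\,w_G(X)}{\sqrt m}.
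\]
\end{lemma}

\section{The upper bound for centered bodies}

By affine invariance, we may assume in this section that $K$ is isotropic. Take $v_1,\dots,v_N$ from Lemma \ref{lem:spanner} with $N=2n+1$, and let $V$ be the $n\times N$ matrix with these columns. Then
\begin{equation}\label{eq:support}
 h_K(y)\le|V^\top y|\qquad\text{for all }y\in\R^n.
\end{equation}
We look for points $p$ such that the inequalities $\ip py\le1$ force $|V^\top y|\le C$. They come in two groups. The first group bounds the $\ell_1$ norm of $V^\top y$, and the second turns this into a bound on the Euclidean norm.

\begin{lemma}[Control of the $\ell_1$ norm]\label{lem:l1}
For every $s>0$, there is a finite set $\mathcal P_1\subseteq\R^n$ with
\[
 \sum_{p\in\mathcal P_1}\|p\|_K\le\frac{Cn^2}{s}
\]
such that $\|V^\top y\|_1\le s$ whenever $\ip py\le1$ for all $p\in\mathcal P_1$.
\end{lemma}

\begin{proof}
Let $W=3N/s$ and $\bar v=\frac1N\sum_iv_i$, and take $\mathcal P_1=\{Wv_1,\dots,Wv_N,-W\bar v\}$. By Lemma \ref{lem:iso}, $\|-\bar v\|_K\le n$, so the sum in question is at most $W(N+n)\le Cn^2/s$. If $\ip py\le1$ on $\mathcal P_1$, then
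\[
 \sum_{i=1}^N|\ip{v_i}{y}|=2\sum_{i=1}^N\max\{\ip{v_i}{y},0\}-N\ip{\bar v}{y}\le\frac{3N}{W}=s.\qedhere
\]
\end{proof}

\begin{lemma}[Control of the Euclidean norm]\label{lem:l2}
For every $s>0$, there is a finite set $\mathcal P_2\subseteq\R^n$ with
\[
 \sum_{p\in\mathcal P_2}\|p\|_K\le C\big(s^2n\log^2n+n^{13/8}\log n\big)
\]
such that $|V^\top y|\le C$ whenever $\|V^\top y\|_1\le s$ and $\ip py\le1$ for all $p\in\mathcal P_2$.
\end{lemma}

\begin{proof}
We treat each dyadic range of singular values of $V$ separately. Large singular values call for distant points, but only a few of them.

\step{1. Spectral decomposition}
Lemma \ref{lem:iso} gives $|v_i|\le2n$, and so $\|V\|\le2n\sqrt N\le4n^{3/2}$. Let $j_0$ be the largest integer with $2^{j_0}\le4\sqrt n$. Let $\Pi_0$ be the spectral projection of $(V^\top V)^{1/2}$ for the interval $[0,2n]$, and for $1\le j\le j_0$ let $\Pi_j$ be the one for $(2^jn,2^{j+1}n]$. These projections sum to the identity of $\R^N$, and
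\begin{equation}\label{eq:bands}
 \|V\Pi_j\|\le2^{j+1}n,\qquad|\Pi_je_i|\le2^{1-j}\quad\text{for all }i\in[N].
\end{equation}
The second inequality is trivial for $j=0$. For $j\ge1$, it follows from $2^jn|\Pi_je_i|\le|Ve_i|\le2n$.

\step{2. Choice of the points}
Put $m_j=\lceil s^22^{-3j/2}\log(2N)\rceil$. Take independent standard Gaussian vectors $G_{j,l}$ in $\R^N$ and set
\[
 \mathcal P_2=\big\{\pm2^{j/4}V\Pi_jG_{j,l}:\ 0\le j\le j_0,\ l\in[m_j]\big\}.
\]
By \eqref{eq:bands} and Lemma \ref{lem:iso},
\begin{align*}
 \Exp\sum_{p\in\mathcal P_2}\|p\|_K
 &\le Cn\log n\sum_{j=0}^{j_0}m_j2^{5j/4}
 \le Cn\log n\sum_{j=0}^{j_0}\big(s^22^{-j/4}\log(2N)+2^{5j/4}\big)\\
 &\le C\big(s^2n\log^2n+n^{13/8}\log n\big).
\end{align*}
Next, let $X_j=\conv\{\pm s\Pi_je_i:i\in[N]\}$ and
\[
 \Delta_j=\sup_{x\in X_j}\Big(|x|-2\max_{l\in[m_j]}|\ip{G_{j,l}}{x}|\Big)\ge0.
\]
By \eqref{eq:width} and \eqref{eq:bands}, $w_G(X_j)\le s2^{1-j}\sqrt{2\log(2N)}$. Hence Lemma \ref{lem:Mstar} gives $\Exp\Delta_j\le9\cdot2^{-j/4}$. By Markov's inequality, we can fix a realization in which each of $\sum_p\|p\|_K$ and $\sum_j\Delta_j$ is at most three times its expectation.

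\step{3. The Euclidean bound}
Let $y$ be as in the statement and put $x_j=\Pi_jV^\top y$. Then $x_j\in X_j$, and
\[
 |\ip{G_{j,l}}{x_j}|=|\ip{V\Pi_jG_{j,l}}{y}|\le2^{-j/4}.
\]
Therefore $|V^\top y|\le\sum_j|x_j|\le\sum_j(2\cdot2^{-j/4}+\Delta_j)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemmas \ref{lem:l1} and \ref{lem:l2} with $s=n^{1/3}\log^{-2/3}n$, and let $P$ be the convex hull of $\{0\}\cup\mathcal P_1\cup\mathcal P_2$. By \eqref{eq:support}, $h_P(y)\le1$ implies $h_K(y)\le C$. Thus $K\subseteq CP$, and
\[
 \vi(K)\le C\Big(\frac{n^2}{s}+s^2n\log^2n+n^{13/8}\log n\Big)\le Cn^{5/3}\log^{2/3}n.\qedhere
\]
\end{proof}

\section{A centered body with a large vertex index}\label{sec:lower}

In this section and the next, $n$ is sufficiently large, and $x\lesssim y$ means that $x\le C(\log n)^Cy$. The symbols $N$ and $v_i$ take on new meanings.

\begin{defi}[Parameters]\label{def:parameters}
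Let
\[
 T=n^{1.52},\qquad k=n^{0.479},\qquad r=\lceil n^{0.562}\rceil,\qquad M=n^{0.124},\qquad q=5Mr\log n,\qquad N=n^8.
\]
Furthermore, let
\[
 m=n-1,\qquad b=\lceil64\log n\rceil,\qquad d=\Big\lfloor\frac{m}{2(b+1)}\Big\rfloor,\qquad m'=m-d(b+1),\qquad\delta=\frac kd.
\]
We decompose $\R^n$ orthogonally as $\R e_0\oplus E$, where
\[
 E=(\R^d\otimes\R^{b+1})\oplus\R^{m'}\cong\R^m.
\]
The first summand of $E$ consists of $d$ blocks of $b+1$ coordinates each. For $\gamma\in[d]$, the orthogonal projection of $E$ onto the block $\gamma$ is denoted by $\pi_\gamma$.
\end{defi}

Note that $m'\ge m/2$, $1/d\lesssim1/n$, and $q\lesssim n^{0.686}$.

\subsection{Construction of the body $K$}

We use two devices of Huang and Rudelson \cite{HR26}. One is to add a coordinate to a well separated system of vectors and to their test functionals, so that each functional is positive on exactly one vector. The other is to place a polytope that is hard to approximate above a base which is a Euclidean ball cut by slabs. By Urysohn's inequality, the barycenter then stays close to the base.

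For the vertex index an additional difficulty appears: a polytope may have many distant vertices, and the test functional has to be nearly orthogonal to all of them. We therefore spread each test functional over a sparse random set of blocks. This leaves enough randomness to correct it after the distant vertices are known.

The random ingredients are listed in the next lemma, which is proved in the Appendix.

\begin{lemma}[A pseudorandom system]\label{lem:design}
There are unit vectors $u_i\in\R^b$, sets $S_i\subseteq[d]$ and vectors $\sigma_i\in\R^{m'}$, $i\in[N]$, with the following properties.
\begin{enumerate}
 \item $\ip{u_i}{u_j}\le1/2$ for $i\ne j$.
 \item $|S_i|\le2k$ for all $i$, and $|S_i\cap S_j|\le2\log n$ for $i\ne j$.
 \item $|\sigma_i|^2=k$ for all $i$, and $|\ip{\sigma_i}{\sigma_j}|\le1$ for $i\ne j$. Moreover, $|\sum_ix_i\sigma_i|^2\ge\frac k2|x|^2$ for every $x\in\R^N$ with at most $n^{0.9}$ nonzero coordinates.
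 \item For every $z\in\R^d$, all but at most $n^{-3}N$ indices $i$ satisfy
 \[
  \Big|\sum_{\gamma=1}^d(\one_{S_i}(\gamma)-\delta)z_\gamma\Big|\le11\log n\,\big(\sqrt\delta\,|z|+\|z\|_\infty\big).
 \]
\end{enumerate}
\end{lemma}

Fix such a system, and put $u_i^+=(1,u_i)$ and $u_i^-=(-\frac12,u_i)$ in $\R^{b+1}$. Then
\begin{equation}\label{eq:signs}
 \ip{u_i^-}{u_i^+}=\frac12,\qquad-\frac32\le\ip{u_i^-}{u_j^+}\le0\quad\text{for }i\ne j.
\end{equation}
Define
\[
 v_i=(\one_{S_i}\otimes u_i^+,\ \sigma_i)\in E.
\]
Properties (2) and (3) give
\begin{equation}\label{eq:v}
 k\le|v_i|^2\le5k,\qquad|\ip{v_i}{v_j}|\lesssim1\quad\text{for }i\ne j.
\end{equation}

\begin{defi}[The body]\label{def:body}
Let $\Theta$ consist of the $m$ coordinate vectors of $E$ and the $N$ vectors $v_i/|v_i|$. With $\rho=36\sqrt{k\log n/n}$, set
\[
 A=\conv\{v_1,\dots,v_N\},\qquad
 F=\rho\,\Big\{x\in B_2^m:\ |\ip x\theta|\le5\sqrt{\tfrac{\log n}{n}}\ \text{ for all }\theta\in\Theta\Big\},
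\]
and
\[
 K=\conv\big((e_0+A)\cup F\big)\subseteq\R^n.
\]
\end{defi}

Every $f\in F$ satisfies
\begin{equation}\label{eq:f}
 |f|\lesssim\sqrt{\frac kn},\qquad\max_\gamma|\pi_\gamma f|\lesssim\frac{\sqrt k}{n},\qquad\max_j|\ip f{v_j}|\lesssim\frac kn.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

The theorem follows from two lemmas, which are proved in Section \ref{sec:key}.

\begin{lemma}[Height of the barycenter]\label{lem:barycenter}
Write $g(K)=\eta e_0+g'$ with $g'\in E$. Then $0\le\eta\le9/n$.
\end{lemma}

\begin{lemma}[Existence of a test vector]\label{lem:test}
Let $L\le T$. Let $a_1,\dots,a_L\in A$ and $f_1,\dots,f_L\in F$, and let $w_1,\dots,w_r\in E$ have norm at most $n^2$. Then there are $i\in[N]$ and $y\in E$ such that, for all $\alpha\in[L]$ and $l\in[r]$,
\[
 \ip y{v_i}\ge\frac k4,\qquad
 \ip y{a_\alpha}\lesssim n^{-0.0415},\qquad
 |\ip y{f_\alpha}|\lesssim n^{-0.4795},\qquad
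 |\ip y{w_l}|\le2\sqrt k.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $g=g(K)$ and suppose that $\vi(K)<T$. Then $K$ lies in a polytope with vertices $p_1,\dots,p_L$ such that the numbers $t_\alpha=\|p_\alpha-g\|_{K-g}$ have sum at most $T$. A vertex cannot be an interior point of $K$, so $t_\alpha\ge1$ and $n<L\le T$. Order the vertices so that $t_1\ge t_2\ge\dots\ge t_L$.

\step{Step 1: Choice of the test vector}
By the definition of $K$, there are $s_\alpha\in[0,1]$, $a_\alpha\in A$ and $f_\alpha\in F$ with
\[
 p_\alpha=g+t_\alpha\big(s_\alpha(e_0+a_\alpha)+(1-s_\alpha)f_\alpha-g\big).
\]
Let $w_l=t_lf_l$ for $l<r$, and let $w_r=Tg'$. Since $A$ and $F$ lie in $\sqrt{5k}\,B_2^m$, these vectors have norm at most $T\sqrt{5k}\le n^2$. Take $i$ and $y$ from Lemma \ref{lem:test}.

\step{Step 2: A point that is not covered}
Since $e_0+v_i\in K$, we can write $e_0+v_i=\sum_\alpha\lambda_\alpha p_\alpha$ as a convex combination. Let $\tau=\sum_\alpha\lambda_\alpha t_\alpha\in[1,T]$. The $e_0$ coordinate of this identity and Lemma \ref{lem:barycenter} give
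\[
 \sum_\alpha\lambda_\alpha t_\alpha s_\alpha=1-\eta+\eta\tau\le10\,n^{0.52}.
\]
Its component in $E$ is
\[
 v_i=\sum_\alpha\lambda_\alpha t_\alpha s_\alpha a_\alpha
 +\sum_{\alpha\ge r}\lambda_\alpha t_\alpha(1-s_\alpha)f_\alpha
 +\sum_{l<r}\lambda_l(1-s_l)w_l+\frac{1-\tau}{T}\,w_r.
\]
For $\alpha\ge r$ we have $t_\alpha\le T/r\le n^{0.958}$. Taking the inner product with $y$, we obtain
\[
 \frac{n^{0.479}}{4}\le\ip y{v_i}\lesssim n^{0.52}\,n^{-0.0415}+n^{0.958}\,n^{-0.4795}+\sqrt k\lesssim n^{0.4785}.
\]
This is false for large $n$. Hence $\vi(K)\ge T$.
\end{proof}

\section{Proofs of the key lemmas}\label{sec:key}

\subsection{Height of the barycenter}

\begin{proof}[Proof of Lemma \ref{lem:barycenter}]
For a unit vector $\theta$, the part of $B_2^m$ where $|\ip x\theta|>t$ has relative volume at most $2e^{-mt^2/2}$. Since $|\Theta|\le2n^8$, it follows that $\Vol(F)\ge\frac12\Vol(\rho B_2^m)$.

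By \eqref{eq:width}, \eqref{eq:v} and the bound $w_G(B_2^m)\ge\sqrt n/2$,
\[
 w_G(A)\le9\sqrt{k\log n}\le\tfrac12w_G(\rho B_2^m).
\]
The section of $K$ at height $t\in[0,1]$ is a translate of $K_t=tA+(1-t)F$, and $w_G(K_t)\le(1-t/2)\,w_G(\rho B_2^m)$. Thus \eqref{eq:urysohn} gives $\Vol(K_t)\le2e^{-tm/2}\Vol(F)$. Also, $K$ contains a cone of height one over $F$, so its $n$-dimensional volume is at least $\Vol(F)/n$. Consequently,
\[
 0\le\eta=\frac{1}{\Vol(K)}\int_0^1t\Vol(K_t)\,dt\le2n\int_0^\infty te^{-tm/2}\,dt=\frac{8n}{m^2}\le\frac9n.\qedhere
\]
\end{proof}

\subsection{Existence of a test vector}

Simply projecting a test vector orthogonally to $w_1,\dots,w_r$ could change its inner products with some of the $v_j$ too much. The next lemma selects a small set of these vectors to be projected out as well, after which the remaining correction is small on every $v_j$.

\begin{lemma}[Selection of exceptional vectors]\label{lem:selection}
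Let $w_1,\dots,w_r\in E$ have norm at most $n^2$. There are a set $I\subseteq[N]$ with $|I|\le q$ and a symmetric operator $R$ on $E$ with $0\preceq R\preceq\Id$ and $\tr R\le r$ such that the following holds. If $P$ is the orthogonal projection onto the span of $\{v_j:j\in I\}$ and $D=\Id-P-R$, then
\begin{enumerate}
 \item $Dv_j=0$ for all $j\in I$, and $|Dw_l|\le1$ for all $l\in[r]$;
 \item $|R^{1/2}v_j|^2\le5k/M$ for all $j\in[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subseteq[N]$, let $Q_I$ be the orthogonal projection onto $\{v_j:j\in I\}^\perp$, and set
\[
 H_I=\Id+\sum_{l=1}^r(Q_Iw_l)(Q_Iw_l)^\top.
\]
Choose $I$ to minimize $\log\det H_I+|I|/M$. We have $\det H_I\ge1$. Also, $\det H_\emptyset\le(1+n^4)^r$ by Hadamard's inequality applied to the $r\times r$ matrix $\Id+(\ip{w_l}{w_{l'}})$, which has the same determinant. Comparison with the empty set gives $|I|\le5Mr\log n=q$.

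Let $H=H_I$ and $R=\Id-H^{-1}$. Then $0\preceq R\preceq\Id$ and $R$ has rank at most $r$, so $\tr R\le r$.

\step{1. The operator $D$}
Since $HP=P$, we have $RP=0$ and $D=H^{-1}Q_I$. In particular, $Dv_j=0$ for $j\in I$. For $x=Dw_l$, we have $Hx=Q_Iw_l$, and hence
\[
 \ip{Hx}{x}\ge|x|^2+\ip{Q_Iw_l}{x}^2=|x|^2+\ip{Hx}{x}^2.
\]
This forces $|x|\le1$.

\step{2. The operator $R$}
If $Q_Iv_j=0$, then $Rv_j=0$. Otherwise, let $e=Q_Iv_j/|Q_Iv_j|$. The operator $H_{I\cup\{j\}}$ fixes $e$ and acts on $e^\perp$ as the compression of $H$. By Cramer's rule and the minimality of $I$,
\[
 \ip{H^{-1}e}{e}=\frac{\det H_{I\cup\{j\}}}{\det H}\ge\exp\Big(-\frac1M\Big)\ge1-\frac1M.
\]
Therefore $\ip{Rv_j}{v_j}=|Q_Iv_j|^2\ip{Re}{e}\le5k/M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Take $I$, $P$, $R$ and $D$ from Lemma \ref{lem:selection}. Since $q\le n^{0.9}$, Lemma \ref{lem:design}(3) shows that the Gram matrix of $(v_j)_{j\in I}$ is at least $\frac k2\Id$. Hence
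\begin{equation}\label{eq:P}
 |Px|^2\le\frac2k\sum_{j\in I}\ip x{v_j}^2\le\frac{2q}{k}\max_{j\in I}\ip x{v_j}^2\qquad\text{for all }x\in E,
\end{equation}
where an empty maximum is zero.

\step{1. Discarding a quarter of the blocks}
Let
\[
 J=\Big\{\gamma\in[d]:\ \tr(\pi_\gamma P)\le\frac{8q}{d}\ \text{ and }\ \tr(\pi_\gamma R)\le\frac{8r}{d}\Big\}.
\]
These traces are nonnegative, $\tr P\le q$, and $\tr R\le r$, so $|J|\ge3d/4$. Define a norm on $E$ by
\[
 \|x\|_J=\sqrt\delta\,|x|+\max_{\gamma\in J}|\pi_\gamma x|.
\]
We have $|Rx|\le|R^{1/2}x|$ and $|\pi_\gamma Rx|^2\le\tr(\pi_\gamma R)\,|R^{1/2}x|^2$, and the same holds for $P$. As $\delta\le r/d\le q/d$, we get
\begin{equation}\label{eq:Jnorm}
 \|Px\|_J\lesssim\sqrt{\frac qn}\,|Px|,\qquad\|Rx\|_J\lesssim\sqrt{\frac rn}\,|R^{1/2}x|.
\end{equation}

\step{2. Estimates for the given vectors}
Write $a_\alpha=\sum_j\nu_{\alpha j}v_j$ as a convex combination, and let $a_\alpha'=\sum_{j\notin I}\nu_{\alpha j}v_j$. For $j\notin I$, the bounds \eqref{eq:v}, \eqref{eq:P} and Lemma \ref{lem:selection} give
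\begin{equation}\label{eq:outside}
 |Pv_j|\lesssim\sqrt{\frac qk},\qquad|R^{1/2}v_j|\le\sqrt{\frac{5k}{M}}.
\end{equation}
By \eqref{eq:Jnorm} and the triangle inequality,
\begin{equation}\label{eq:top}
 \|(P+R)a_\alpha'\|_J\lesssim\frac{q}{\sqrt{nk}}+\sqrt{\frac{rk}{nM}}\lesssim n^{-0.0535}+n^{-0.0415}.
\end{equation}
Similarly, \eqref{eq:f} and \eqref{eq:P} give $\|f_\alpha\|_J\lesssim k/n$, $|Pf_\alpha|\lesssim\sqrt{qk}/n$ and $|R^{1/2}f_\alpha|\lesssim\sqrt{k/n}$. Thus
\begin{equation}\label{eq:bottom}
 \|Df_\alpha\|_J\lesssim\frac kn+\frac{q\sqrt k}{n^{3/2}}+\frac{\sqrt{rk}}{n}\lesssim n^{-0.521}+n^{-0.5745}+n^{-0.4795}.
\end{equation}

\step{3. Choice of the index}
For $i\in[N]$, define $\zeta_i\in\R^d$ and $Z_i\in E$ by
\[
 \zeta_i(\gamma)=\one_J(\gamma)\big(\one_{S_i}(\gamma)-\delta\big),\qquad Z_i=(\zeta_i\otimes u_i^-,\ 0).
\]
Then $|Z_i|^2\le\frac54(2k+\delta^2d)\le4k$.

Fix $x\in E$ and view its component in $\R^d\otimes\R^{b+1}$ as $b+1$ vectors of $\R^d$. Restrict each of them to $J$ and apply Lemma \ref{lem:design}(4). It follows that
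\begin{equation}\label{eq:random}
 |\ip{Z_i}{x}|\le11(b+1)\log n\,\|x\|_J
\end{equation}
for all but at most $(b+1)n^{-3}N$ indices $i$. The same property with $z=\one_J$ shows that all but at most $n^{-3}N$ indices satisfy
\begin{equation}\label{eq:size}
 |S_i\cap J|\ge\tfrac34k-11(\sqrt k+1)\log n\ge0.7k.
\end{equation}
We choose $i$ so that
\begin{itemize}
 \item \eqref{eq:size} holds, and \eqref{eq:random} holds for the $2L$ vectors $(P+R)a_\alpha'$ and $Df_\alpha$;
 \item $i\notin I$, and $\nu_{\alpha i}\le\delta$ for all $\alpha\in[L]$.
\end{itemize}
The first requirement excludes at most $N/n$ indices, and the second at most $q+L/\delta\le n^3$. Hence such an $i$ exists. Set $y=DZ_i$.

\step{4. Verification}
For every $j\in[N]$,
\[
 \ip{Z_i}{v_j}=\big(|S_i\cap S_j\cap J|-\delta|S_j\cap J|\big)\ip{u_i^-}{u_j^+}.
\]
By \eqref{eq:signs}, \eqref{eq:size} and $|S_j|\le2k$, this gives
\begin{equation}\label{eq:onesided}
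 \frac k3\le\ip{Z_i}{v_i}\le k,\qquad\ip{Z_i}{v_j}\le3\delta k\quad\text{for }j\ne i.
\end{equation}
Since $i\notin I$, we can use \eqref{eq:outside} to get
\[
 |\ip{Z_i}{(P+R)v_i}|\lesssim\sqrt q+\frac{k}{\sqrt M}\lesssim n^{0.417}.
\]
The operator $D$ is symmetric, so $\ip y{v_i}=\ip{Z_i}{Dv_i}\ge k/4$.

Next, $Da_\alpha=Da_\alpha'$. By \eqref{eq:onesided}, \eqref{eq:random} and \eqref{eq:top},
\[
 \ip y{a_\alpha}=\ip{Z_i}{a_\alpha'}-\ip{Z_i}{(P+R)a_\alpha'}
 \le4\delta k+|\ip{Z_i}{(P+R)a_\alpha'}|\lesssim n^{-0.0415},
\]
where we used $\nu_{\alpha i}\le\delta$ and $\delta k\lesssim n^{-0.042}$.

Finally, $|\ip y{f_\alpha}|=|\ip{Z_i}{Df_\alpha}|\lesssim n^{-0.4795}$ by \eqref{eq:random} and \eqref{eq:bottom}, and $|\ip y{w_l}|\le|Z_i|\,|Dw_l|\le2\sqrt k$.
\end{proof}

\section{The vertex index at the best center}

The coefficients in Lemma \ref{lem:spanner} may be negative, and for a non-symmetric body the points $-v_i$ can be far outside it. If the origin is the average of the $v_i$, we can add a constant to all coefficients and make them nonnegative, at the price of a large sum. We absorb this sum by using vertices that represent whole dyadic groups of the $v_i$.

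Let $N=2^\ell$. For $0\le j\le\ell$, let $\mathcal D_j$ be the partition of $[N]$ into $2^j$ intervals of equal length.

\begin{lemma}[Positive dyadic decomposition]\label{lem:dyadic}
Every $a\in\R^N$ can be written as
\[
 a=\mu\one_{[N]}+\sum_{j=1}^\ell\sum_{I\in\mathcal D_j}c_I\one_I,
\]
where $\mu\in\R$, all $c_I$ are nonnegative, and $\sum_{I\in\mathcal D_j}c_I\le2^{j/2}|a|$ for each $j$.
\end{lemma}

\begin{proof}
Let $\mu_I=\min_{i\in I}a_i$ and $\mu=\mu_{[N]}$. For $I\in\mathcal D_j$ with $j\ge1$, put $c_I=\mu_I-\mu_{\hat I}\ge0$, where $\hat I\in\mathcal D_{j-1}$ contains $I$. The identity follows by telescoping. If $I$ and $I'$ are the two halves of $\hat I$, then $c_I+c_{I'}=|\mu_I-\mu_{I'}|\le|\mu_I|+|\mu_{I'}|$. The numbers $\mu_I$, $I\in\mathcal D_j$, are coordinates of $a$ at $2^j$ distinct places. Hence
\[
 \sum_{I\in\mathcal D_j}c_I\le\sum_{I\in\mathcal D_j}|\mu_I|\le2^{j/2}|a|.\qedhere
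\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
Choose $N=2^\ell$ with $2n<N\le4n$, and take $v_1,\dots,v_N$ from Lemma \ref{lem:spanner}. These points affinely span $\R^n$, so their average $z$ is an interior point of $K$. The conclusion of that lemma is invariant under translations, and we may assume that $z=0$.

\step{Step 1: The upper bound}
Let $S=\sum_{j=1}^\ell2^{j/4}\le N^{1/4}/(1-2^{-1/4})$, and define
\[
 p_I=S\,2^{j/4}\sum_{i\in I}v_i\qquad\text{for }I\in\mathcal D_j,\quad1\le j\le\ell.
\]
Given $x\in K$, write $x=\sum_ia_iv_i$ with $|a|\le1$ and apply Lemma \ref{lem:dyadic}. Since $\sum_iv_i=0$,
\[
 x=\sum_{j=1}^\ell\sum_{I\in\mathcal D_j}\frac{c_I}{S\,2^{j/4}}\,p_I.
\]
The coefficients are nonnegative, and their sum is at most $\sum_j2^{j/4}/S=1$. The origin is the midpoint of the two points $p_I$ with $I\in\mathcal D_1$. Therefore $K\subseteq\conv\{p_I\}$. Since $\|\sum_{i\in I}v_i\|_K\le|I|$,
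\[
 \vi_z(K)\le\sum_{j=1}^\ell S\,2^{j/4}N=S^2N\le40N^{3/2}\le320\,n^{3/2}.
\]

\step{Step 2: The Euclidean ball}
Let $z$ be any interior point of $B_2^n$ and suppose that $B_2^n\subseteq\conv\{p_i\}$. Then
\[
 B_2^n=\tfrac12(B_2^n-z)-\tfrac12(B_2^n-z)\subseteq\conv\{\pm(p_i-z)\}.
\]
As $B_2^n-z\subseteq2B_2^n$, we obtain $\vi(B_2^n)\le2\sum_i|p_i-z|\le4\sum_i\|p_i-z\|_{B_2^n-z}$. It remains to apply \eqref{eq:ball}.
\end{proof}

\appendix
\section{Proofs of the standard lemmas}

The concentration inequalities and net arguments used here can be found in \cite{Ver18}.

\begin{proof}[Proof of Lemma \ref{lem:spanner}]
For $x\in\R^n$, write $\hat x=(1,x)$. Choose $v_1,\dots,v_N\in K$ to maximize the determinant of $\Sigma=\sum_i\hat v_i\hat v_i^\top$. The maximum is positive. Given $x\in K$, set
\[
 a_i=\ip{\Sigma^{-1}\hat x}{\hat v_i},\qquad\tau=\ip{\Sigma^{-1}\hat x}{\hat x},\qquad\tau_i=\ip{\Sigma^{-1}\hat v_i}{\hat v_i}.
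\]
Then $\sum_ia_i\hat v_i=\hat x$, $\sum_ia_i^2=\tau$, and $\sum_i\tau_i=n+1$. Replacing $v_i$ by $x$ multiplies the determinant by $(1+\tau)(1-\tau_i)+a_i^2$, so this number is at most $1$. Summing over $i$ gives $(1+\tau)(N-n-1)+\tau\le N$. Hence $\tau\le(n+1)/(N-n)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Mstar}]
Since $|x|=\sqrt{\pi/2}\,\Exp|\ip Gx|$ and $\sqrt{\pi/2}\le2$, the expectation in the lemma is at most
\[
 \sqrt{\frac\pi2}\ \Exp\sup_{x\in X}\Big(\Exp|\ip Gx|-\frac1m\sum_{l=1}^m|\ip{G_l}{x}|\Big).
\]
Let $\varepsilon_l$ be independent random signs. By symmetrization and the contraction principle \cite[Chapter 4]{LT91}, this is at most
\[
 \frac{\sqrt{2\pi}}{m}\,\Exp\sup_{x\in X}\sum_{l=1}^m\varepsilon_l\ip{G_l}{x}=\frac{\sqrt{2\pi}\,w_G(X)}{\sqrt m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:design}]
A cap $\{x\in S^{b-1}:\ip xu\ge1/2\}$ has measure at most $e^{-b/8}\le1/N$. A maximal system of unit vectors satisfying (1) therefore has at least $N$ elements.

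Let the coordinates of all the $\sigma_i$ be independent and uniform on $\{\pm\sqrt{k/m'}\}$. By Hoeffding's inequality, $|\ip{\sigma_i}{\sigma_j}|>1$ has probability at most $2\exp(-m'/(2k^2))\le2\exp(-cn^{0.042})$ for $i\ne j$. For a fixed unit vector $x\in\R^N$, Bernstein's inequality shows that $|\sum_ix_i\sigma_i|^2$ differs from $k$ by more than $k/4$ with probability at most $2e^{-cn}$. Take a $1/4$-net of the unit sphere in each coordinate subspace of dimension $\lfloor n^{0.9}\rfloor$. Together these nets have at most $\exp(Cn^{0.9}\log n)$ points, and passing from a net to its sphere at most doubles the deviation. Thus (3) holds with probability $1-o(1)$.

Put each $\gamma\in[d]$ into each $S_i$ independently with probability $\delta$. Then $|S_i|>2k$ has probability at most $e^{-k/3}$. Since $d\delta^2\le1$, for $i\ne j$ and an integer $t$ the probability of $|S_i\cap S_j|\ge t$ is at most $1/t!$. Thus (2) holds with probability $1-o(1)$.

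It suffices to prove (4) on the unit ball of the norm $\sqrt\delta|z|+\|z\|_\infty$. For a fixed $z$ in this ball, the sum in (4) has variance at most $1$, and its terms are independent, centered and bounded by $1$. By Bernstein's inequality, its absolute value exceeds $10\log n$ with probability at most $n^{-4}$. By Hoeffding's inequality, the probability that this happens for more than $n^{-3}N$ indices is at most $\exp(-Nn^{-6})=e^{-n^2}$. The ball has a $(1/d)$-net, in its own norm, with at most $(3d)^d$ points. Replacing $z$ by a nearest point of this net changes each sum by at most $1$. A union bound over the net shows that (4) holds with probability $1-o(1)$.
\end{proof}

\end{document}
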